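\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\wh}{\widehat}
\newcommand{\pr}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\UU}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Closed orbits and torsion]
{Closed orbits and the torsion of the Novikov complex: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:M\to S^1$ be a Morse map and $v$ an $f$-gradient satisfying the
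transversality condition. Pajitnov constructed a functorial chain
equivalence from the Novikov complex of $(f,v)$ to the completed chain
complex of the infinite cyclic covering. He proved that its torsion is
the inverse of the Lefschetz zeta function of the flow when the closed
orbits are hyperbolic. We give short proofs of both theorems, in which
the vector field is never perturbed. The logarithmic derivative of the
torsion is a trace, computed from any contraction of the mapping cone.
For a contraction that follows the broken trajectories of $v$, only the
simplices near closed orbits contribute, and the Hopf trace formula
evaluates their contribution.
\end{abstract}
\maketitle

\section{Introduction}

The gradient flow of a circle-valued Morse map carries two algebraic
objects. The Novikov complex counts the trajectories between critical
points, and the zeta function counts the closed orbits. This paper is
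about the formula that relates them. We recall the two objects first.
The theorems are stated in Subsection \ref{su:results}.

\subsection{The Novikov complex}

A \emph{Morse--Novikov triple} $(M,f,v)$ consists of a closed connected
manifold $M$, a Morse map $f:M\to\R/\Z$ whose class $\xi(f)\in H^1(M)$
is indivisible, and a gradient-like vector field $v$ for $f$ whose
stable and unstable manifolds are transverse. Lift $f$ to a function
$F:\bar M\to\R$ on the infinite cyclic covering, and let $t$ be the deck
transformation with $F(tx)=F(x)-1$. Put $L=\Z[t,t^{-1}]$ and
$\wh L=\Z[[t]][t^{-1}]$.

For a critical point $p$ of $F$, write $D(p)$ and $A(p)$ for its
descending and ascending discs. Orient the discs $D(p)$ in a
$t$-invariant way; this coorients the discs $A(p)$. The \emph{Novikov
complex} $C_*(f,v)$ \cite{No} consists of the formal integral
combinations of critical points on whose support $F$ is bounded above.
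It is graded by the index, and it is free of finite rank over $\wh L$.
If $\ind q=\ind p-1$, the coefficient of $q$ in $\pr p$ is the algebraic
number of trajectories from $p$ to $q$. That is, it is the intersection
number of $A(q)$ with the boundary of a small disc about $p$ in $D(p)$.

\subsection{The zeta function}

Suppose that the closed orbits of $v$ are hyperbolic. A closed orbit
$\gamma$ of $-v$ has a multiplicity $m(\gamma)$, a Poincar\'e index
$\epsilon(\gamma)=\pm1$, and a degree $n(\gamma)=-\xi(f)(\gamma)>0$. The
\emph{Lefschetz zeta function} is
\[
\zeta_L(-v)=\exp\sum_\gamma\frac{\epsilon(\gamma)}{m(\gamma)}\,t^{n(\gamma)}.
\]
Milnor \cite{Mi2} expressed it as a torsion when $f$ has no critical
points. Hutchings and Lee \cite{HL1,HL2} allowed critical points, with a
formula that applies when the Novikov complex is rationally acyclic.
Pajitnov removed the acyclicity assumption, first for $C^0$-generic
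gradients \cite{Pa2} and then in general \cite{Pa3}.

\subsection{Statement of results}\label{su:results}

We prove the two main theorems of \cite{Pa3}. Singular chains are
denoted by $C^s_*$, and simplicial chains by $C^\Delta_*$.

\begin{thA}
Every Morse--Novikov triple determines a homotopy class of chain
equivalences
\[
\Phi(M,f,v):C_*(f,v)\longrightarrow C^s_*(\bar M)\otimes_L\wh L
\]
with the following property. Let $(M_1,f_1,v_1)$ and $(M_2,f_2,v_2)$ be
two triples, let $g:M_1\to M_2$ be a diffeomorphism with $g_*v_1=v_2$
and $g^*\xi(f_2)=\xi(f_1)$, and let $\bar g$ be a lift of $g$. Then
\[
\bar g_\sharp\circ\Phi(M_1,f_1,v_1)\ \sim\ \Phi(M_2,f_2,v_2)\circ\bar g_! .
\]
\end{thA}

Here $\bar g_\sharp$ is the induced map of singular chains, and
$\bar g_!(p)=\pm\bar g(p)$, where the sign compares the orientations of
the descending discs.

A smooth triangulation of $M$ turns $\Phi$ into an equivalence
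$C_*(f,v)\to C^\Delta_*(\bar M)\otimes_L\wh L$ of based complexes. The
determinant of its torsion has the form $\pm t^jw$ with
$w\in1+t\Z[[t]]$. By the combinatorial invariance of torsion \cite{Mi1},
the series $w=w(M,f,v)$ does not depend on the triangulation.

\begin{thB}
If all closed orbits of $v$ are hyperbolic, then
\[
w(M,f,v)=\zeta_L(-v)^{-1}.
\]
\end{thB}

Our $\Phi$ is the same homotopy class as the one in \cite{Pa3}; see
Remark \ref{r:same}.

The proof of Theorem B in \cite{Pa3} has two stages, as does the proof
of its non-abelian version by Sch\"utz \cite{Sc}. The formula is first
established for gradients whose return map is cellular with respect to a
handle decomposition of a level surface. One must then know that these
gradients are $C^0$-dense, and that both sides of the formula are
continuous in $v$.

We need neither stage. If $d$ is the differential of the cone of $\Phi$
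and $\Gamma$ is \emph{any} contraction of this cone, then
\[
t\frac{d}{dt}\log w=\Str(\dot d\,\Gamma),
\]
where $\dot d$ is obtained by applying $t\frac{d}{dt}$ to the entries of
$d$. Morse theory is valid inside every open set which is closed under
descent along broken trajectories. So the cone is acyclic over each such
set, and acyclic carriers give a contraction which nearly follows the
flow. A diagonal entry of $\dot d\,\Gamma$ then requires a nearly closed
broken trajectory. Transversality excludes closed broken trajectories
through critical points, and what remains is the Hopf trace of the
return map near its periodic points. The same open sets give Theorem A,
with no auxiliary Morse functions.

Apart from the facts already recalled, we use only textbook material:
the Thom isomorphism, acyclic carriers, the Hopf trace formula, the
existence of smooth triangulations with a given hypersurface as a
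subcomplex \cite{Mu}, and elementary commutative algebra \cite{AM}.

\subsection{Related work}

The arguments closest to ours are those of Hutchings and Lee. In
\cite{HL1} they take the logarithmic derivative of the torsion, use the
flow as a chain homotopy, and intersect the compactified graph of the
return map with the diagonal. In \cite{HL2} they use a cell structure
made of compactified descending discs and tracks of simplices. A proof
of their formula by bifurcation analysis is in \cite{Hu}. The absence of
broken closed orbits is used in these papers and in \cite{Pa3}. Our
argument needs no manifold or cell structure on any compactification.

The trace $\Str(\dot d\,\Gamma)$ is a commutative form of the
one-parameter trace of Geoghegan and Nicas \cite{GN}, which Sch\"utz
\cite{Sc} brought into Morse--Novikov theory. His results on non-abelian
coefficients and irrational forms are not treated here. Contractions
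with estimates on supports are a standard tool of controlled topology.
The expression of a fixed point index as a local trace (Lemma
\ref{l:hopf}) is classical \cite{ON,SS}; we include a proof.

For Theorem A we keep the plan of \cite{Pa1,Pa3}, which is to work
modulo $t^n$ and pass to the limit. Lemma \ref{l:adapted} is a version
with supports of \cite[Lemma 3.2]{Pa1}, and the injectivity in Lemma
\ref{l:limit} is in \cite[\S2.4]{Pa3}. Filtrations by open invariant
sets are a known way to obtain the Morse complex; see \cite{AbM}.

\section{Preliminaries on chain complexes}

Put $R=\Z[[t]]$ and $R_n=R/t^nR$. A complex is \emph{finite} if it is
free with finitely many generators in all. We write $[E,C]$ for the
homotopy classes of chain maps from $E$ to $C$.

\subsection{Inverse limits}

\begin{lemm}\label{l:limit}
Let $E$ be a finite $R$-complex and $C$ an $R$-complex homotopy
equivalent to a finite one. Then $[E,C]\to\varprojlim\,[E,C/t^nC]$ is
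bijective.
\end{lemm}

\begin{proof}
We may assume that $C$ is finite. For $Y=\Hom_R(E,C)$ there are exact
sequences
\[
0\to H_0(Y)/t^n\to H_0(Y/t^n)\to\{y\in H_{-1}(Y): t^ny=0\}\to0 .
\]
The transition maps between the right-hand terms are multiplication by
$t$. Since $R$ is noetherian, a single power of $t$ kills all these
terms, so their inverse limit is zero. Hence
$\varprojlim H_0(Y/t^n)=\varprojlim H_0(Y)/t^n$. This equals $H_0(Y)$,
because finitely generated $R$-modules are $t$-adically complete
\cite[10.13]{AM}.
\end{proof}

\subsection{Acyclic carriers}

Let $E$ be a free $R_n$-complex in non-negative degrees, with a chosen
basis. The elements $t^je$, where $e$ is in the basis and $0\le j<n$,
will be called \emph{cells}. They form a basis over $\Z$. We write
$\langle c,e\rangle\in\Z$ for the coefficient of a cell $e$ in a chain
$c$, and say that $e$ \emph{occurs} in $c$ if this coefficient is not
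zero.

\begin{lemm}\label{l:carrier}
Let $\EE$ be a finite family of acyclic subcomplexes of $E$ over $\Z$,
each spanned by cells. Suppose that $\EE$ contains $E$, and is closed
under intersections and under
$E'\mapsto t^{-1}E'=\{c\in E: tc\in E'\}$. Then $E$ has an $R_n$-linear
contraction $\Gamma$ which preserves every member of $\EE$.
\end{lemm}

\begin{proof}
We use induction on the degree. For a basis element $e$, let $E(e)$ be
the smallest member containing $e$. Then $e-\Gamma de$ is a cycle of
$E(e)$. Choose $\Gamma e\in E(e)$ with this boundary, and extend
linearly. If $t^je\in E'\in\EE$, then $E(e)\subset t^{-j}E'$, so
$\Gamma t^je\in E'$.
\end{proof}

Let $(Y,Y')$ be a simplicial pair with finitely many simplices outside
$Y'$. Order the vertices of each simplex compatibly with its faces, so
that $C^\Delta_*(Y,Y')\subset C^s_*(Y,Y')$.

\begin{coro}\label{c:retraction}
There are a chain retraction $\lambda:C^s_*(Y,Y')\to C^\Delta_*(Y,Y')$
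and a homotopy $\theta$ with $1-\lambda=\pr\theta+\theta\pr$, both of
which preserve $C^s_*(Z,Y')$ for every subcomplex $Z\supset Y'$. If
$Y'=t^nY$ for an order-preserving simplicial embedding $t:Y\to Y$, they
can be chosen $R_n$-linear.
\end{coro}

\begin{proof}
Apply Lemma \ref{l:carrier}, with $n=1$ for the first assertion, to the
acyclic complexes $C^s_*(Z,Y')/C^\Delta_*(Z,Y')$. Regard the resulting
contraction as a map on the span of the singular simplices which are not
simplices of the triangulation, and extend it by zero on $C^\Delta_*$.
Call the result $\theta$, and put $\lambda=1-\pr\theta-\theta\pr$.
\end{proof}

\subsection{The derivative of the torsion}

Let $(K,d)$ be a finite acyclic based complex over $R$ or $R_n$. Its
modules of boundaries are projective, hence free. Choose a basis $b_i$
of $dK_{i+1}$ for each $i$. Let $\alpha_i$ be the matrix whose columns
express $b_i$, followed by a lift of $b_{i-1}$, in the given basis of
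$K_i$. The torsion \cite{Mi1} is
\[
\tau(K)=\prod_i(\det\alpha_i)^{(-1)^i}.
\]
The torsion of an equivalence $\phi:N\to C$ is that of its cone, which
has $K_i=C_i\oplus N_{i-1}$ and $d(c,p)=(\pr c+\phi p,-\pr p)$. It
depends only on the homotopy class of $\phi$.

A dot will denote the derivation $t\frac{d}{dt}$ of $R_n$, applied
entrywise to matrices. For a map $T$ of degree zero put
$\Str T=\sum_i(-1)^i\tr(T|K_i)$.

\begin{lemm}\label{l:jacobi}
For every contraction $\Gamma$ of $K$ we have
$\dot\tau(K)/\tau(K)=\Str(\dot d\,\Gamma)$.
\end{lemm}

\begin{proof}
Put $\alpha=\bigoplus\alpha_i$ and $\beta=\dot\alpha\alpha^{-1}$. The
matrix $\alpha^{-1}d\alpha$ has integer entries, so
$\dot d=\beta d-d\beta$. Since $d$ and $\beta\Gamma$ have odd degrees,
$\Str(d\beta\Gamma)=-\Str(\beta\Gamma d)$. Therefore
\[
\Str(\dot d\,\Gamma)=\Str\big(\beta(d\Gamma+\Gamma d)\big)=\Str\beta .
\]
The last term is $\dot\tau/\tau$, by Jacobi's formula for the derivative
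of a determinant.
\end{proof}

\subsection{The local Hopf formula}

Let $V$ be a closed triangulated Riemannian manifold of dimension $l$.
Let $x\in V$, and let $B$ be the \emph{star} of $x$, that is, the union
of the closed simplices containing $x$. Let $h:B\to V$ be a continuous
map whose only fixed point is $x$. Assume that $B\cup h(B)$ lies in a
chart $\R^l\subset V$ with origin $x$. The index $\ind(h,x)$ is the
local degree of $y\mapsto y-h(y)$ at $x$.

\begin{lemm}\label{l:hopf}
The following holds for all sufficiently small $\e>0$. Take any
subdivision of $V$ of mesh less than $\e$, and any
augmentation-preserving chain map $g:C^\Delta_*(B)\to C^\Delta_*(V)$
such that $g\sigma$ lies in the $\e$-neighbourhood of $h(\sigma)$ for
every simplex $\sigma$. Then
\[
\sum_{\sigma\subset B}(-1)^{\dim\sigma}\langle g\sigma,\sigma\rangle=\ind(h,x).
\]
\end{lemm}

\begin{proof}
The case $l=0$ is trivial. Otherwise $B$ is a cone with apex $x$ over
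its frontier $\pr B$, so $H_*(B,\pr B)=H_*(\R^l,\R^l\setminus0)$. Let
$B\subset\{|y|<r\}$. Choose a continuous function $\rho\ge1$ on $B$
which equals $1$ on an open neighbourhood $O$ of $x$ and satisfies
$\rho(y)|h(y)-y|>2r$ on $\pr B$. Put
\[
\tilde h(y)=y+\rho(y)\,(h(y)-y).
\]
The only fixed point of $\tilde h$ is $x$, and $|\tilde h|>r$ on
$\pr B$. The linear homotopy from $\tilde h$ to $\rho\,(h-\mathrm{id})$
has no zeros on $\pr B$. Hence
$\tilde h:(B,\pr B)\to(\R^l,\R^l\setminus0)$ has degree
$(-1)^l\ind(h,x)$.

Let $c(\sigma)$ be the convex hull of the $\e$-neighbourhood of
$\tilde h(\sigma)$. This is an acyclic carrier, and it carries $g$ on
the simplices contained in $O$. So the restriction of $g$ to these
simplices extends to a chain map
$\tilde g:C^\Delta_*(B)\to C^s_*(\R^l)$ carried by $c$. Moreover
$\tilde g$ is homotopic to $\tilde h_\sharp$ by a homotopy carried by
$c$. Let $\lambda$ be the retraction of Corollary \ref{c:retraction}
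for $V$. If $\e$ is small, then:
\begin{enumerate}
\item a simplex $\sigma\not\subset O$ occurs neither in $g\sigma$ nor in
$\lambda\tilde g\sigma$, because $h$ and $\tilde h$ have no fixed points
on the compact set $B\setminus O$;
\item if $\sigma\subset\pr B$, the simplices meeting $c(\sigma)$ are
disjoint from $B$.
\end{enumerate}
By (1) we may replace $g$ by $\lambda\tilde g$ in the sum. By (2),
$\lambda\tilde g$ induces an endomorphism of
$C^\Delta_*(B,\pr B)=C^\Delta_*(V,V\setminus\Int B)$, which acts on
homology as $\tilde h$ does. The Hopf trace formula shows that the sum
equals $(-1)^l\deg\tilde h=\ind(h,x)$.
\end{proof}

\section{Proof of Theorem A}

Fix a Morse--Novikov triple, and give $\bar M$ a Riemannian metric
lifted from $M$.

\subsection{Broken trajectories}

Write $x\succeq y$ if $x=y$, or if one can descend from $x$ to $y$ in
$\bar M$ along finitely many trajectories of $-v$, passing from one to
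the next at critical points. This relation is transitive and
$t$-invariant, and it depends only on $v$.

\begin{lemm}\label{l:order}
\begin{enumerate}
\item The relation $\succeq$ is closed in $\bar M\times\bar M$.
\item If $p\succeq q$ are distinct critical points, then
$\ind p>\ind q$.
\item If $x\succeq y\succeq t^kx$ with $k\ge1$, then $y$ is not a
critical point.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Parametrized by the value of $F$, a broken trajectory is a
continuous path which is an integral curve of $v/dF(v)$ away from the
critical points. Consider such paths in a compact set containing $c$
critical points. Outside the $\delta$-balls about these points the speed
is bounded by some $C_\delta$. So an arc of parameter length $s$ has
diameter at most $C_\delta s+2c\delta$, and the paths are
equicontinuous. A uniform limit of such paths is a path of the same
kind, and the Arzel\`a--Ascoli theorem gives the claim.

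(2) If $p\neq q$ and $D(p)\cap A(q)$ is not empty, this intersection
contains a trajectory. By transversality its dimension is
$\ind p-\ind q$.

(3) We have $y\succeq t^kx\succeq t^ky$, so (2) applies.
\end{proof}

\subsection{Traps}

A \emph{half-space} is a set $X=\{F\le a\}$, where $a$ is a regular
value. The Novikov chains supported in $X$ form a finite $R$-complex
$N(X)$, with the critical points of $X\setminus tX$ as a basis. In this
subsection and the next we fix $X$ and $n\ge1$, and put
\[
N=N(X)/t^n,\qquad S=C^s_*(X,t^nX).
\]
Both are free $R_n$-complexes. The singular simplices not contained in
$tX$ form a basis of $S$.

A \emph{trap} is an open subset $U$ of $X$ which contains $t^nX$ and is
such that $x\in U$ and $x\succeq y$ imply $y\in U$. It determines two
subcomplexes over $\Z$: the span $N(U)\subset N$ of the critical points
in $U$, and $S(U)=C^s_*(U,t^nX)\subset S$. By Lemma \ref{l:order}(1),
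every compact set $Y\subset X\setminus t^nX$ gives a trap
\[
U^Y=\{x\in X: \text{there is no }y\in Y\text{ with }x\succeq y\}.
\]
Let $X_i$ be the trap obtained when $Y$ is the set of critical points of
index greater than $i$ in $X\setminus t^nX$. Then
\[
X_{-1}\subset X_0\subset\dots\subset X_{\dim M}=X,\qquad tX_i\subset X_i .
\]
For any trap $U$ put $U_i=U\cap X_i$.

\begin{lemm}\label{l:thom}
For every trap $U$ we have $H_*(U_{-1},t^nX)=0$. For $i\ge0$ the group
$H_*(U_i,U_{i-1})$ is concentrated in degree $i$, where it equals
$N_i(U)$; a critical point $p$ corresponds to a small oriented disc
about $p$ in $D(p)$. The boundary map of the triple
$(U_i,U_{i-1},U_{i-2})$ is the Novikov differential.
\end{lemm}

\begin{proof}
Every trajectory of $-v$ in $U_{-1}$ enters $t^nX$, so the flow deforms
$U_{-1}$ onto $t^nX$.

By Lemma \ref{l:order}(2), $U_i\setminus U_{i-1}$ is the disjoint union
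of the sets $A(p)\cap U$, over the critical points
$p\in X\setminus t^nX$ of index $i$. Each of these is a closed
cooriented submanifold of $U_i$ of codimension $i$, transverse to
$\pr X$. It is empty unless $p\in U$. If $p\in U$ it is acyclic, since
the flow preserves it and moves any compact subset into a small ball
about $p$. The Thom isomorphism now gives the second assertion. It also
shows that the coordinates of a class in $H_i(U_i,U_{i-1})$ are its
intersection numbers with the discs $A(p)$, which gives the third.
\end{proof}

By induction on $i$ we get $H_j(U_i,t^nX)=0$ for $j>i$. Consequently
\begin{equation}\label{f:inj}
H_i(U_i,t^nX)\longrightarrow H_i(U_i,U_{i-1})\quad\text{is injective.}
\end{equation}

\subsection{Adapted maps}

Let $E$ be a finite $R$-complex in non-negative degrees, or the
reduction of one modulo $t^n$. Call an $R$-linear chain map
$\phi:E\to S$ \emph{filtered} if $\phi(E_i)\subset S(X_i)$ for all $i$.
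Taking classes in $H_i(X_i,X_{i-1})$, we obtain from it an $R$-linear
chain map $\bar\phi:E\to N$. A filtered map $\phi:N\to S$ is
\emph{adapted} if $\bar\phi=\mathrm{id}$. It \emph{respects} a trap $U$
if $\phi(N(U))\subset S(U)$.

A finite family of traps is \emph{stable} if it contains $X$ and is
closed under intersections and under $U\mapsto X\cap t^{-1}U$. The last
operation commutes with intersections, and its $n$-th iterate sends
every trap to $X$. So every finite family lies in a stable one.

\begin{lemm}\label{l:adapted}
\begin{enumerate}
\item Filtered maps $\phi,\psi:E\to S$ with $\bar\phi=\bar\psi$ are
homotopic over $R$.
\item For every stable family $\UU$ there is an adapted map which
respects all members of $\UU$.
\item If an adapted map respects $U$, then $N(U)\to S(U)$ is a homology
isomorphism.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We construct a homotopy $J$ with $J(E_i)\subset S(X_i)$ by induction
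on $i$. For a basis element $e\in E_i$, the chain
$\phi e-\psi e-J\pr e$ is a cycle of $S(X_i)$ whose class in
$H_i(X_i,X_{i-1})$ is zero. By \eqref{f:inj} it bounds a chain $Je$ of
$S(X_i)$.

(2) Again we use induction on the degree. Let $p\in X\setminus tX$ be a
critical point of index $i$, and let $U$ be the smallest member of $\UU$
containing $p$. Represent a small disc about $p$ in $D(p)$ by a chain
$c\in S(U_i)$. If $i=0$, put $\phi p=c$. Otherwise $\pr c-\phi\pr p$ is
a cycle of $S(U_{i-1})$, and its class in $H_{i-1}(U_{i-1},U_{i-2})$ is
$\pr p-\pr p=0$. By \eqref{f:inj} it equals $\pr b$ with
$b\in S(U_{i-1})$. Put $\phi p=c-b$, and extend linearly. If
$t^jp\in U'\in\UU$, then $U\subset t^{-j}U'$, so
$\phi(t^jp)\in S(U')$.

(3) Filter $N(U)$ by degree and $S(U)$ by the complexes $S(U_i)$. Then
apply Lemma \ref{l:thom} and the five lemma.
\end{proof}

\subsection{Construction and functoriality of $\Phi$}

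By Lemma \ref{l:adapted}, the adapted maps define a single homotopy
class
\[
\phi_{X,n}:N(X)\to C^s_*(X,t^nX).
\]
Let $X'\supset X$ be another half-space, and let $n'\le n$. We allow
$X'$ to come from a different Morse map $f'$, provided that
$\xi(f')=\xi(f)$ and $v$ is gradient-like for $f'$ too. The two lifted
functions then differ by a bounded function, so $C_*(f',v)=C_*(f,v)$.

If $x\in X$ and $x\succeq p$ with $p\notin t^{n'}X'$, then
$p\in X\setminus t^nX$. Hence the inclusion
$\iota:(X,t^nX)\to(X',t^{n'}X')$ sends $X_i$ into $X'_i$. It also sends
small descending discs to themselves. Lemma \ref{l:adapted}(1) gives
\begin{equation}\label{f:nat}
\iota\circ\phi_{X,n}\ \sim\ \phi_{X',n'}\circ\iota ,
\end{equation}
where on the right $\iota$ is the inclusion $N(X)\subset N(X')$.

Put $\wh S(X)=C^s_*(X)\otimes_{\Z[t]}R$, so that
$\wh S(X)/t^n=C^s_*(X,t^nX)$. Triangulate $M$ with the image of $\pr X$
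as a subcomplex. Then $\wh S(X)$ is homotopy equivalent to the finite
complex $C^\Delta_*(X)\otimes_{\Z[t]}R$. By \eqref{f:nat} with $X'=X$
and Lemma \ref{l:limit}, there is a unique homotopy class
\[
\Phi_X:N(X)\to\wh S(X)
\]
which reduces to $\phi_{X,n}$ for every $n$. Its cone is equivalent to a
finite complex, and is acyclic modulo $t$ by Lemma \ref{l:adapted}(3).
By Nakayama's lemma the cone is acyclic, so $\Phi_X$ is a homotopy
equivalence. Inverting $t$ we obtain
\[
\Phi=\Phi_X\otimes_R\wh L:\ C_*(f,v)\to C^s_*(\bar M)\otimes_L\wh L .
\]

If $X\subset X'$, then \eqref{f:nat} and Lemma \ref{l:limit} give
$\iota\circ\Phi_X\sim\Phi_{X'}\circ\iota$. Both inclusions become
identity maps when $t$ is inverted, so $X$ and $X'$ define the same
class $\Phi$. Any two half-spaces lie in a third. Thus $\Phi$ depends
only on $\bar M$, $t$ and $v$, and not on $f$, $F$ or $a$. A
diffeomorphism $\bar g$ as in Theorem A carries these data for the first
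triple to those for the second. This proves Theorem A. \qed

\begin{rema}\label{r:same}
The equivalence of \cite[\S3.5]{Pa3} is the localization of the unique
class whose reductions are certain maps $J_n:N\to S$. These are defined
in \cite[\S3.3]{Pa3} by filtering $X$ by sublevel sets of an ordered
Morse function. The $i$-th of these sets is closed under descent and
contains no critical point of index greater than $i$ outside $t^nX$, so
it lies in $X_i$. Also $J_n$ sends a critical point to a representative
of the class of its descending disc. Hence $J_n$ is adapted, and the two
constructions of $\Phi$ agree.
\end{rema}

\section{Proof of Theorem B}

Fix a half-space $X=\{F\le a\}$, and put $V=\pr X$ and
$W=F^{-1}([a-1,a])$.

\subsection{Return maps}

Let $k\ge1$. If the trajectory of $-v$ from $x\in V$ reaches $t^kV$,
denote the point of arrival by $t^kh_k(x)$. This defines a smooth map
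$h_k$ from an open subset of $V$ to $V$. By Lemma \ref{l:order}(3),
\[
\Fix h_k=\{x\in V: x\succeq t^kx\}.
\]
This set is compact, and by hyperbolicity it is finite. Let $L_k$ be the
sum of the indices of its points. A closed orbit $\gamma$ of degree $k$
accounts for $k/m(\gamma)$ fixed points, each of index
$\epsilon(\gamma)$. So $\log\zeta_L(-v)=\sum_kL_kt^k/k$. Since $w$ has
constant term $1$, Theorem B is equivalent to
\begin{equation}\label{f:goal}
\dot w/w=-\sum_{k\ge1}L_kt^k .
\end{equation}

From now on fix $k$. Put $n=k+2$ and $Q=F^{-1}([a-k-1,a])$, so that $Q$
is a compact subset of $X\setminus t^nX$. Choose a smooth triangulation
of $M$ with the image of $V$ as a subcomplex. Take it so fine that the
stars in $V$ of the points of $\Fix h_k$ are disjoint, lie in the domain
of $h_k$, and satisfy the assumptions made before Lemma \ref{l:hopf}.
Let $B$ be the union of these stars. We keep $B$ fixed when we
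subdivide. All subdivisions, and the orderings of their vertices, are
lifted from $M$.

\subsection{A contraction which follows the flow}

Let $\phi:N\to S$ be an adapted map with values in the subcomplex
$C=C^\Delta_*(X,t^nX)$, and let $(K,d)$ be the cone of $\phi:N\to C$.
The cells of $K$ are simplices and critical points, so we may regard
them as subsets of $X$. The basis cells lie in $W$. Since $\phi$
represents the reduction of $\Phi_X$, we have
\begin{equation}\label{f:tors}
\tau(K)=\pm w\quad\text{in }R_n .
\end{equation}
For subsets $e,e'$ of $\bar M$, write $e\succeq_\e e'$ if there are
points $x\succeq y$ at distances less than $\e$ from $e$ and $e'$
respectively.

\begin{prop}\label{p:control}
For every $\e>0$ there are a subdivision of mesh less than $\e$, an
adapted map $\phi:N\to C$, and an $R_n$-linear contraction $\Gamma$ of
its cone $K$, with the following property. If $e,e'$ are cells lying in
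$Q$ and $e'$ occurs in $de$ or in $\Gamma e$, then $e\succeq_\e e'$.
\end{prop}

\begin{proof}
Let $Z$ be the compact set of pairs $(x,y)\in Q\times Q$ for which
$x\succeq_\e y$ fails. For such a pair, Lemma \ref{l:order}(1) gives a
compact neighbourhood $Y$ of $y$ in $X\setminus t^nX$ with $x\in U^Y$.
Note that $U^Y$ is disjoint from $Y$. Cover $Z$ by finitely many of the
sets $U^Y\times\Int Y$. We obtain a stable family $\UU$ and a number
$0<\delta<\e$ such that, with balls taken in $X$:
\begin{itemize}
\item[$(*)$] for every $(x,y)\in Z$, some $U\in\UU$ contains the
$\delta$-ball about $x$ and is disjoint from the $\delta$-ball about
$y$.
\end{itemize}

Let $\phi_0$ be an adapted map respecting the members of $\UU$. For each
of the finitely many critical points $p\in X\setminus t^nX$, the support
of $\phi_0p$ is a compact subset of the open set $U_{\ind p}$ whenever
$p\in U\in\UU$. Subdivide so that the mesh is less than $\delta$ and
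every simplex meeting this support lies in the same open sets. Take
$R_n$-linear $\lambda$ and $\theta$ from Corollary \ref{c:retraction},
and put $\phi=\lambda\phi_0$. Then $\phi$ is filtered and respects the
members of $\UU$. It is adapted, because the homotopy $\theta\phi_0$
sends $N_i$ into $S(X_i)$.

Let $K^s\supset K$ be the cone of $\phi:N\to S$. For $U\in\UU$, its
subcomplex $K^s(U)=S(U)\oplus N(U)$ is acyclic by Lemma
\ref{l:adapted}(3). These subcomplexes are closed under intersections,
and $t^{-1}K^s(U)=K^s(X\cap t^{-1}U)$. By Lemma \ref{l:carrier}, $K^s$
has a contraction $\Gamma^s$ preserving all of them. Since
$\lambda\phi=\phi$, the map $\lambda\oplus1$ is a chain retraction of
$K^s$ onto $K$. Hence
\[
\Gamma=(\lambda\oplus1)\circ\Gamma^s|K
\]
is a contraction of $K$.

Suppose that $e,e'\subset Q$ are cells for which $e\succeq_\e e'$ fails.
Apply $(*)$ to a point of $e$ and a point of $e'$. We get $U\in\UU$
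which contains $e$ and is disjoint from every simplex containing $e'$.
Both $de$ and $\Gamma^se$ belong to $K^s(U)$, and $\lambda$ sends $S(U)$
to chains made of faces of simplices that meet $U$. So $e'$ occurs
neither in $de$ nor in $\Gamma e$.
\end{proof}

\subsection{Computation of the trace}

Apply Proposition \ref{p:control} with a small $\e$. By \eqref{f:tors}
and Lemma \ref{l:jacobi}, the coefficient of $t^k$ in $\dot w/w$ is
\begin{equation}\label{f:sum}
\sum_{e,e'}\ \sum_{j=1}^k(-1)^{\deg e}\,j\,
\langle\Gamma e,t^{k-j}e'\rangle\,\langle de',t^je\rangle ,
\end{equation}
where $e$ and $e'$ run over the basis cells of $K$. We show that
\eqref{f:sum} equals $-L_k$ when $\e$ is small enough. Each of the three
steps uses the compactness of $Q$ and the fact that $\succeq$ is closed.

\smallskip
\emph{Step 1: only simplices near the fixed points contribute.}
A non-zero term of \eqref{f:sum} gives
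\[
e\ \succeq_\e\ t^{k-j}e'\ \succeq_\e\ t^ke .
\]
As $\e\to0$, such pairs $(e,t^{k-j}e')$ approach uniformly the compact
set
\[
\{(x,y)\in W\times Q: x\succeq y\succeq t^kx\}.
\]
By Lemma \ref{l:order}(3), neither coordinate of a point of this set is
critical. So for small $\e$ both $e$ and $e'$ are simplices. Then $t^je$
is a face of $e'\subset W$ with $j\ge1$, which forces $j=1$ and
$e\subset V$. It follows that $e$ approaches $\Fix h_k$, and so
$e\subset B$ for small $\e$. Thus \eqref{f:sum} reduces to
\begin{equation}\label{f:sum2}
\sum_{\sigma\subset B}(-1)^{\dim\sigma}\sum_{e'}
\langle\Gamma\sigma,t^{k-1}e'\rangle\,\langle de',t\sigma\rangle .
\end{equation}

\smallskip
\emph{Step 2: the remaining sum is the trace of a chain map.}
For a simplex $\sigma\subset B$, let $G\sigma$ be the part of
$\Gamma\sigma$ formed by the cells not contained in $t^kX$. The compact
set $B$ lies in the domain of $h_k$, so no broken trajectory descends
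from $B$ to a critical point above $t^kV$. For small $\e$, therefore,
$G\sigma$ contains no critical points. It is a simplicial chain in
$F^{-1}([a-k,a])$.

The chain $\sigma-\pr G\sigma-G\pr\sigma$ lies in this same set. It
vanishes modulo $t^kX$, because $d\Gamma+\Gamma d=1$. Hence it lies in
$t^kV$, and the formula
\[
t^kg\sigma=\sigma-\pr G\sigma-G\pr\sigma
\]
defines an augmentation-preserving chain map
$g:C^\Delta_*(B)\to C^\Delta_*(V)$. No simplex of $t^kV$ occurs in
$\sigma$ or in $G\pr\sigma$. So $-t^kg\sigma$ is the part of
$\pr G\sigma$ lying in $t^kV$, and it comes only from the cells
$t^{k-1}e'$ of $G\sigma$. The inner sum in \eqref{f:sum2} is therefore
$-\langle g\sigma,\sigma\rangle$.

\smallskip
\emph{Step 3: this chain map approximates $h_k$.}
If $\sigma'$ occurs in $g\sigma$, then $t^k\sigma'$ is a face of a
simplex occurring in $\Gamma\sigma$. As $\e\to0$, such pairs
$(\sigma,\sigma')$ approach uniformly the set
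\[
\{(x,y)\in B\times V: x\succeq t^ky\},
\]
which is the graph of $h_k|B$. So for small $\e$ Lemma \ref{l:hopf}
applies to $g$ on each of the stars which make up $B$, and
\eqref{f:sum2} equals
\[
-\sum_{\sigma\subset B}(-1)^{\dim\sigma}\langle g\sigma,\sigma\rangle
=-\sum_{x\in\Fix h_k}\ind(h_k,x)=-L_k .
\]
This proves \eqref{f:goal}, and with it Theorem B. \qed

\begin{rema}
In the proof of \eqref{f:goal}, hyperbolicity served only to make the
fixed points of each $h_k$ isolated. The formula holds under this weaker
assumption.
\end{rema}

\end{document}
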